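\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{example}{Example}

\newcommand{\In}{\mathrm{In}}
\newcommand{\mincut}{\mathrm{mincut}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\hE}{\widehat{E}}
\newcommand{\mA}{\mathscr{A}}
\newcommand{\mE}{\mathscr{E}}
\newcommand{\bzero}{\mathbf{0}}

\begin{document}

\title{The Field Size Bound for Linear Network Error Correction Coding: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Guang and Yeung showed that a linear network error correction (LNEC) code with any admissible rate and minimum distances exists once the field size exceeds a count of primary edge subsets of the network. Their proof rests on a theory of primary minimum cuts, an expansion of the encoding kernels over paths, and an earlier existence argument based on systems of edge-disjoint paths. In this paper, we give a short, self-contained proof of the same bound. We treat the local encoding coefficients as indeterminates and consider the edges at which the vectors seen by a sink leave a given subspace. These edges form a primary minimum cut, and their vectors form a basis of the subspace. This one fact gives both the reduction to primary edge subsets and the nonvanishing of the determinants from which the code is obtained. No flows, disjoint paths or submodularity are used.
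\end{abstract}

\section{Introduction}

In 2000, Ahlswede \textit{et al.}~\cite{ACLY} showed that coding inside a network lets a source multicast at the rate given by the smallest minimum cut to a sink. Li \textit{et al.}~\cite{LYC} proved that linear codes attain this rate, and Koetter and M\'edard~\cite{KM} described such codes by transfer matrices. Cai and Yeung~\cite{CY} then asked how to protect the transmission against errors on the edges, which led to {\em linear network error correction (LNEC) coding}. A basic question is how large the field must be for an LNEC code with a given rate and given minimum distances to exist.

\subsection{Related Works}

Existence over large fields was proved by Zhang~\cite{Zhang}, Matsumoto~\cite{Matsumoto} and Yang \textit{et al.}~\cite{YYN}, and the field size was lowered by Guang \textit{et al.}~\cite{GFZ}. Guang and Yeung~\cite[Theorem~8]{GY} lowered it again. For minimum distance at least $\beta_t+1$ at each sink $t$, they showed that
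\begin{align}\label{eq:bound}
q>\sum_{t\in T}\big|\mA_t(\beta_t)\big|
\end{align}
suffices, where $\mA_t(r)$ is the collection of primary edge subsets of size $r$ for $t$. Smaller fields are known to suffice for special families of networks~\cite{WS,ZF}, while \eqref{eq:bound} still serves as the benchmark for general networks in~\cite{ZF}.

The proof of \eqref{eq:bound} in~\cite{GY}, together with the results it invokes, has four parts:
\begin{enumerate}
\item the existence of primary minimum cuts, taken from the graph-theoretic development in~\cite{GY18};
\item the reduction of all error patterns to primary ones \cite[Theorem~3]{GY}, proved by summing over paths;
\item a lemma giving edge-disjoint paths to a sink from the source and an error pattern simultaneously (see \cite{Zhang,GFZ});
\item the construction of a code from these paths, either edge by edge~\cite{GFZ} or through determinants~\cite{Zhang,GF}.
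\end{enumerate}
The last two parts are referred to in~\cite{GY} but not written out.

Several known ideas enter our proof. Indeterminate coefficients come from~\cite{KM}, and the degree argument in Steps~2 and~3 of the proof of Theorem~\ref{thm:main} is standard~\cite{Ho,HKM}; see \cite{Zhang,GF} for its use in LNEC coding. Bounding a rank from below by finding a cut whose vectors are independent by genericity goes back to Li \textit{et al.}~\cite{LYC}. Other algebraic proofs of max-flow min-cut statements appear in~\cite{ZCM,Weaver}. Our generic vectors represent a strict gammoid in the sense of Mason~\cite{Mason}, and Kratsch and Wahlstr\"om~\cite[Proposition~1]{KW} related independence in gammoids to closest cuts, the vertex analogue of primary minimum cuts. We do not assume any of these results.

\subsection{Contributions and Organization of the Paper}

We prove \eqref{eq:bound} and \cite[Theorem~3]{GY} in full generality from the definitions. Parts 1) and 3) above are replaced by a single lemma of linear algebra, Lemma~\ref{lem:boundary}, which writes down the primary minimum cut explicitly. The path sums in part 2) are replaced by a short induction. The content of Lemma~\ref{lem:boundary} could also be assembled from the gammoid literature and Menger's theorem. Our contribution is its direct proof, and the observation that it supplies all the graph theory the bound requires.

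Section~\ref{sec:prelim} fixes the model. Section~\ref{sec:char} proves the lemma and the reduction to primary edge subsets. Section~\ref{sec:field} proves the field size bound, and Section~\ref{sec:concl} concludes.

\section{Preliminaries}\label{sec:prelim}

\subsection{Network Model}

The network is a finite directed acyclic graph $G=(V,E)$, possibly with parallel edges. It has a source $s$ that no edge of $E$ enters and a set $T\subseteq V\setminus\{s\}$ of sinks that no edge leaves. For $t\in T$, let $\In(t)$ be the set of edges entering $t$, and let $C_t$ be the least number of edges that meet all paths from $s$ to $t$. Thus $C_t\leq|\In(t)|$.

Given a rate $\omega\geq1$, we attach a set $\In(s)$ of $\omega$ imaginary edges entering $s$ and put $\hE=\In(s)\cup E$. The {\em successors} of $e\in\hE$ are the edges leaving the head of $e$, and $S(e)$ denotes the set of them. An {\em ancestral order} is a linear order on $\hE$ in which each edge precedes its successors. When a sink $t$ is fixed, we use one in which the edges of $\In(t)$ come last. This is possible because they have no successors.

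A {\em path from an edge $e$ to $t$} is a directed path whose first edge is $e$ and whose last edge, possibly $e$ itself, lies in $\In(t)$. For $\rho,\eta\subseteq\hE$, we say that $\eta$ {\em separates $t$ from $\rho$} if every path from an edge of $\rho$ to $t$ contains an edge of $\eta$. A smallest such $\eta$ is a {\em minimum cut} separating $t$ from $\rho$, and its size is $\mincut(\rho,t)$. If $\rho\subseteq E$, these paths contain no imaginary edge, so every minimum cut lies in $E$ and the notions agree with those of~\cite{GY}.

\begin{defn}[\cite{GY18,GY}]
A minimum cut separating $t$ from $\rho$ is called primary if it separates $t$ from every minimum cut separating $t$ from $\rho$. A set $\eta$ is primary for $t$ if it is a primary minimum cut separating $t$ from $\eta$ itself.
\end{defn}

For an integer $r$ with $0\leq r\leq C_t$, put
\begin{align*}
\mE_t(r)&=\{\rho\subseteq E:~\mincut(\rho,t)\leq r\},\\
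\mA_t(r)&=\{\eta\subseteq E:~|\eta|=r\text{ and $\eta$ is primary for $t$}\}.
\end{align*}
In particular, $\mA_t(0)=\{\emptyset\}$ has one member.\footnote{A footnote in \cite{GY} writes $\mA_t(0)=\emptyset$. This has to be read as $\{\emptyset\}$, which is what the definition gives. Otherwise \eqref{eq:bound} with all $\beta_t=0$ would make every multicast network solvable over $\mathbb{F}_2$.}

\subsection{Linear Network Error Correction Coding}

A rate-$\omega$ {\em LNEC code} over a field $\mathbb{F}$ is a choice of local encoding coefficients $k_{e,d}\in\mathbb{F}$ for $e\in\hE$ and $d\in S(e)$. Let $K$ be the $\hE\times\hE$ matrix with these entries and zeros elsewhere. It is strictly upper triangular in an ancestral order. The imaginary edges carry the message $\mathbf{x}\in\mathbb{F}^{\omega}$, and each $e\in E$ adds an error $z_e$ to the symbol it carries. The row vector $\mathbf{y}$ of edge outputs therefore satisfies $\mathbf{y}=\mathbf{y}K+(\mathbf{x}~\mathbf{z})$, that is, $\mathbf{y}=(\mathbf{x}~\mathbf{z})M$ with $M=(I-K)^{-1}$.

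Let $\row_t(e)$ be row $e$ of $M$, restricted to the columns in $\In(t)$. This is what $t$ receives when a unit symbol is injected on $e$ alone. The identity $M=I+KM$ gives the recursion (cf.~the proof of \cite[Theorem~3]{GY})
\begin{align}\label{eq:rec}
\row_t(e)=
\begin{cases}
\text{the unit vector indexed by $e$}, & e\in\In(t),\\[1mm]
\sum_{d\in S(e)}k_{e,d}\,\row_t(d), & e\notin\In(t).
\end{cases}
\end{align}

\begin{defn}[\cite{Zhang,GY}]
For $\rho\subseteq\hE$, let $\Delta(t,\rho)$ be the span of the vectors $\row_t(e)$, $e\in\rho$. The message space at $t$ is $\Phi(t)=\Delta(t,\In(s))$. The code is decodable if $\dim\Phi(t)=\omega$ for all $t\in T$, and its minimum distance at $t$ is then
\begin{align*}
d_{\min}^{(t)}=\min\big\{|\rho|:~\rho\subseteq E,~\Phi(t)\cap\Delta(t,\rho)\neq\{\bzero\}\big\}.
\end{align*}
\end{defn}

\section{Characterization of LNEC Capability by Primary Edge Subsets}\label{sec:char}

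Fix a sink $t$. The last assertion of the following theorem is \cite[Theorem~3]{GY}.

\begin{thm}\label{thm:reduction}
Let $0\leq r\leq C_t$. For every $\rho\in\mE_t(r)$ there is an $\eta\in\mA_t(r)$ such that $\Delta(t,\rho)\subseteq\Delta(t,\eta)$ for every LNEC code. Consequently, a code satisfies $\Phi(t)\cap\Delta(t,\rho)=\{\bzero\}$ for all $\rho\in\mE_t(r)$ if and only if it does so for all $\rho\in\mA_t(r)$.
\end{thm}

The proof uses two lemmas.

\begin{lemma}\label{lem:cut}
If $\eta$ separates $t$ from $\rho$, then $\Delta(t,\rho)\subseteq\Delta(t,\eta)$ for every LNEC code over any field. In particular, $\dim\Delta(t,\rho)\leq\mincut(\rho,t)$.
\end{lemma}
\begin{IEEEproof}
We show by backward induction in the ancestral order that $\row_t(e)\in\Delta(t,\eta)$ whenever $\eta$ separates $t$ from $\{e\}$. This is clear if $e\in\eta$. Otherwise $e\notin\In(t)$ and $\eta$ separates $t$ from $S(e)$, so the claim follows from \eqref{eq:rec}.
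\end{IEEEproof}\medskip

The {\em generic code} is the code whose coefficients $k_{e,d}$ are independent indeterminates over $\Fq$. It is a code over the field of rational functions in these indeterminates. For this code we write $h_e$ for $\row_t(e)$ and $\Delta^*$ for $\Delta$.

\begin{lemma}\label{lem:boundary}
Let $\rho\subseteq\hE$ and $W=\Delta^*(t,\rho)$. Call $e\in\hE$ inner if $h_e\in W$, and let
\begin{align*}
\partial W=\{e\text{ inner}:~e\in\In(t)\text{ or some successor of $e$ is not inner}\}.
\end{align*}
Then $\partial W$ is a primary minimum cut separating $t$ from $\rho$, it is primary for $t$, and
\begin{align}\label{eq:rank}
|\partial W|=\mincut(\rho,t)=\dim W.
\end{align}
\end{lemma}
\begin{IEEEproof}
\textbf{Step 1:} {\em $\partial W$ separates $t$ from the set of inner edges, and hence from $\rho$.} Indeed, on any path from an inner edge to $t$, the last inner edge lies in $\partial W$.

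\textbf{Step 2:} {\em The vectors $h_e$, $e\in\partial W$, are linearly independent.} The edges of $\In(t)$ come last and carry distinct unit vectors. So it is enough to take $e\in\partial W\setminus\In(t)$ and show that $h_e\notin\Delta^*(t,\lambda)$, where $\lambda$ is the set of edges of $\partial W$ after $e$.

Let $c$ be a successor of $e$ that is not inner. Let $L$ be the field generated over $\Fq$ by all the indeterminates except $k_{e,d}$, $d\in S(e)$. By \eqref{eq:rec}, the vectors of all edges after $e$ have entries in $L$. Since $h_c\notin W$ while $h_d\in W$ for $d\in\lambda$, there is a column vector $v$ over $L$ with $h_cv\neq0$ and $h_dv=0$ for all $d\in\lambda$. Now
\begin{align*}
h_ev=\sum_{d\in S(e)}k_{e,d}\,(h_dv)
\end{align*}
is a linear form in indeterminates over $L$, and the coefficient of $k_{e,c}$ is nonzero. Hence $h_ev\neq0$, and so $h_e\notin\Delta^*(t,\lambda)$.

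\textbf{Step 3:} {\em Comparison of dimensions.} Lemma~\ref{lem:cut}, Step~1 and Step~2 give, in turn,
\begin{align*}
\dim W\leq\mincut(\rho,t)\leq|\partial W|\leq\dim W.
\end{align*}
This proves \eqref{eq:rank} and shows that $\Delta^*(t,\partial W)=W$. Let $\mu$ be any minimum cut separating $t$ from $\rho$. Then $W\subseteq\Delta^*(t,\mu)$ by Lemma~\ref{lem:cut}, and equality holds because $|\mu|=\dim W$. So all edges of $\mu$ are inner, and $\partial W$ separates $t$ from $\mu$ by Step~1. Thus $\partial W$ is a primary minimum cut separating $t$ from $\rho$. Replacing $\rho$ by $\partial W$ does not change $W$, so the same conclusion shows that $\partial W$ is primary for $t$.
\end{IEEEproof}\medskip

\begin{IEEEproof}[Proof of Theorem~\ref{thm:reduction}]
Let $\rho\in\mE_t(r)$, so that $\dim\Delta^*(t,\rho)\leq r$. The vectors of $\In(t)$ span the whole space, whose dimension is $|\In(t)|\geq r$. We can therefore add edges of $\In(t)$ to $\rho$ one at a time until we reach a set $\rho'\subseteq E$ for which $W=\Delta^*(t,\rho')$ has dimension $r$. By Lemma~\ref{lem:boundary}, $\eta=\partial W$ belongs to $\mA_t(r)$ and separates $t$ from $\rho'\supseteq\rho$. Lemma~\ref{lem:cut} now gives $\Delta(t,\rho)\subseteq\Delta(t,\eta)$ for every code. The last assertion follows from this and $\mA_t(r)\subseteq\mE_t(r)$.
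\end{IEEEproof}

\begin{example}
Let $G$ have the edges $e_1=(s,u)$, $e_2=(s,w)$, $e_3=(u,w)$, $e_4=(u,t)$ and $e_5=(w,t)$. Writing $i$ for $e_i$ in subscripts, we have
\begin{align*}
h_4=(1,0),\quad h_5=(0,1),\quad h_3=(0,k_{3,5}),\quad h_2=(0,k_{2,5}),\quad h_1=(k_{1,4},\,k_{1,3}k_{3,5}).
\end{align*}
For $\rho=\{e_2,e_3\}$, the inner edges are $e_2,e_3,e_5$, and $\partial W=\{e_5\}$. For $\rho=\{e_1\}$, the only inner edge is $e_1$, and $\partial W=\{e_1\}$. The five vectors determine three lines, which correspond to the three members $\{e_1\}$, $\{e_4\}$, $\{e_5\}$ of $\mA_t(1)$.
\end{example}

\section{Field Size Bound for LNEC Codes}\label{sec:field}

We now prove the main theorem.

\begin{thm}[{\cite[Theorem~8]{GY}}]\label{thm:main}
For each $t\in T$, let $\beta_t$ be an integer with $0\leq\beta_t\leq C_t-\omega$. If $q$ is a prime power with
\begin{align*}
q>N\triangleq\sum_{t\in T}\big|\mA_t(\beta_t)\big|,
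\end{align*}
then $G$ admits a decodable rate-$\omega$ LNEC code over $\Fq$ with $d_{\min}^{(t)}\geq\beta_t+1$ for all $t\in T$.
\end{thm}
\begin{IEEEproof}
\textbf{Step 1:} {\em One nonzero minor for each $t\in T$ and $\eta\in\mA_t(\beta_t)$.} Let $\mu$ separate $t$ from $\In(s)\cup\eta$. If $\mu$ contains $\In(s)$, then $|\mu|\geq\omega+\beta_t$, because $\mu\cap E$ separates $t$ from $\eta$ and $\mincut(\eta,t)=\beta_t$. If $\mu$ misses an edge of $\In(s)$, then it must meet every path from $s$ to $t$, and again $|\mu|\geq C_t\geq\omega+\beta_t$. By \eqref{eq:rank}, the $\omega+\beta_t$ vectors $h_e$, $e\in\In(s)\cup\eta$, are therefore linearly independent. Choose a nonzero minor $D_{t,\eta}$ of order $\omega+\beta_t$ of the matrix with these rows. By \eqref{eq:rec}, it is a polynomial over $\Fq$.

\textbf{Step 2:} {\em $D_{t,\eta}$ has degree at most one in each indeterminate $k=k_{a,b}$.} The vector $h_b$ does not involve $k$, and backward induction in \eqref{eq:rec} gives
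\begin{align*}
h_e=h_e\big|_{k=0}+k\,\gamma_e\,h_b,\qquad e\in\hE,
\end{align*}
with scalars $\gamma_e$ not involving $k$. Explicitly, $\gamma_e=0$ for $e$ after $a$, $\gamma_a=1$, and $\gamma_e=\sum_{d\in S(e)}k_{e,d}\gamma_d$ for $e$ before $a$. Expand $D_{t,\eta}$ by linearity in its rows. Any term that takes the second summand in two rows has two proportional rows, and so vanishes.

\textbf{Step 3:} {\em Choice of the coefficients.} Give the indeterminates values in $\Fq$ one at a time. A nonzero polynomial $A+kB$, with $A$ and $B$ not involving $k$, becomes the zero polynomial for at most one value of $k$. Since $q>N$, at each stage some value keeps all $N$ polynomials $D_{t,\eta}$ nonzero. We end with a code over $\Fq$ in which the vectors $\row_t(e)$, $e\in\In(s)\cup\eta$, are linearly independent for every $t\in T$ and $\eta\in\mA_t(\beta_t)$. Hence, for all such $t$ and $\eta$,
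\begin{align*}
\dim\Phi(t)=\omega\quad\text{and}\quad\Phi(t)\cap\Delta(t,\eta)=\{\bzero\}.
\end{align*}

Each $\mA_t(\beta_t)$ is nonempty, by Theorem~\ref{thm:reduction} with $\rho=\emptyset$, so the code is decodable. Every $\rho\subseteq E$ with $|\rho|\leq\beta_t$ lies in $\mE_t(\beta_t)$, so Theorem~\ref{thm:reduction} gives $\Phi(t)\cap\Delta(t,\rho)=\{\bzero\}$. Thus $d_{\min}^{(t)}\geq\beta_t+1$.
\end{IEEEproof}\medskip

A decodable code is {\em maximum distance separable (MDS)} if $d_{\min}^{(t)}=C_t-\omega+1$ for all $t\in T$. The bound for such codes is the extreme case of Theorem~\ref{thm:main}.

\begin{cor}[{\cite[Theorem~11]{GY}}]
If $C_t\geq\omega$ for all $t\in T$ and $q>\sum_{t\in T}|\mA_t(C_t-\omega)|$, then $G$ admits a rate-$\omega$ LNEC MDS code over $\Fq$.
\end{cor}
\begin{IEEEproof}
Theorem~\ref{thm:main} gives a decodable code with $d_{\min}^{(t)}\geq C_t-\omega+1$. The reverse inequality is the Singleton bound~\cite{Zhang,YYN}, which also follows from Lemma~\ref{lem:cut}. Let $\mu\subseteq E$ consist of $C_t$ edges meeting all paths from $s$ to $t$, and delete $\omega-1$ of them to obtain $\rho$. Inside $\Delta(t,\mu)$, the subspace $\Phi(t)$ has dimension $\omega$ and $\Delta(t,\rho)$ has codimension at most $\omega-1$. So the two intersect nontrivially.
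\end{IEEEproof}

\section{Conclusion}\label{sec:concl}

We have derived the field size bound of Guang and Yeung, and their characterization of error correction capability, from the recursion \eqref{eq:rec}. For the generic code, the boundary $\partial W$ of a space $W$ spanned by edge vectors is a primary minimum cut, and its vectors are a basis of $W$. The first property reduces all error patterns to primary ones. The second shows that the required minors are nonzero, so no system of disjoint paths has to be found.

\end{document}
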